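\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\RG}{R\Gamma_c}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
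\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A proof of Olsson's conjecture]{A proof of Olsson's conjecture for stacks with affine stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olsson conjectured that Fujiwara's trace formula for correspondences twisted by Frobenius extends to Artin stacks, and proved this for correspondences arising from group actions. We prove the conjecture, including its convergence statement, for all stacks with affine stabilizers.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X\overset{c_1}{\longleftarrow}C\overset{c_2}{\longrightarrow}X$ be a diagram of Artin stacks of finite type over $\fq$, where $c_1$ is proper with finite diagonal and $c_2$ is representable and quasi-finite. Write $c^{(n)}$ for the diagram obtained by composing $c_1$ with the $n$-th power of Frobenius. For an $\ell$-adic Weil complex $\F$ on $X$, a morphism $u:c_{2!}c_1^{(n)*}\F\to\F$ induces an operator $\RG(u)$ on cohomology with compact support, and an operator $u_z$ on the stalk at each fixed point $z$ of $c^{(n)}$.

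If $X$ is a separated scheme and $n$ is large, the trace of $\RG(u)$ is the sum of the traces of the $u_z$. This statement, conjectured by Deligne, was deduced by Pink \cite{Pi} from resolution of singularities and established by Fujiwara \cite{Fu}. An algebraic proof, by deformation to the normal cone, is due to Varshavsky \cite{Va}.

On a stack the cohomology is usually unbounded, and fixed points have automorphisms. Olsson \cite{Ol} conjectured that for large $n$ the eigenvalues of $\RG(u)$ form an absolutely convergent series, and that
\[
\Tr(\RG(u))=\sum_{z}\frac{\Tr(u_z)}{|\Aut(z)|}.
\]
He proved this for correspondences arising from group actions. For the identity correspondence it is the trace formula of Behrend \cite{Be} and Sun \cite{Su1}, of which Gaitsgory and Varshavsky \cite{GV} gave a categorical version. A Lefschetz--Verdier formula for Deligne--Mumford stacks was obtained by Zheng \cite{Zh}.

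The main result of this paper is that Olsson's conjecture holds whenever the stabilizers of $X$ are affine. For stacks with non-affine stabilizers we prove nothing new, and there the conjecture remains open in general.

The usual way to treat a stack is to cut it into simple strata, but a correspondence does not respect such a stratification. It does respect the filtration by the dimension of stabilizers. Our plan is to pass to a piece of this filtration, to replace it by a finite cover which maps bijectively to a scheme, and to apply the trace formula to that scheme and to the fibers.

Two problems have to be solved. The first is that the scheme we obtain is not separated, so it has no compactification and Fujiwara's theorem does not apply. After a modification it becomes \'etale over a proper scheme. We compare the two by a Koszul resolution, whose higher terms live in smaller dimension, and we control the local terms by Varshavsky's theorem on contracting correspondences. The second problem is convergence, with a bound on $n$ independent of $\F$. We deduce it from finite generation over a ring of Chern classes. In both arguments $u$ has to be lifted to a cover, which is done by means of weights.

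\section*{Notation and conventions}

We fix a prime $\ell\nmid q$, put $\La=\ov{\mathbb Q}_\ell$ and $k=\ov{\mathbb F}_q$, and choose an isomorphism $\La\cong\mathbb C$. Absolute values and weights refer to this choice.

Unless stated otherwise, stacks, schemes and morphisms are defined over $\fq$ and are of finite type. All stacks have separated diagonal, as in \cite{LMB}, and \emph{affine stabilizers}. Schemes are not assumed to be separated. We write $D(X)=D^b_c(X_k,\La)$ and use the six operations of \cite{LO}. A \emph{Weil complex} is an object of $D(X)$ with a Frobenius structure. Morphisms and direct summands are taken in $D(X)$, so they need not commute with Frobenius.

Finite morphisms are representable, and \emph{proper} means proper with finite diagonal. For proper $f$ the identity $\Delta_{f!}=\Delta_{f*}$ gives by adjunction a map $f_!\to f_*$, compatible with composition and base change. For $B\Gamma\to\Spec k$, with $\Gamma$ finite, it is the norm from coinvariants to invariants. With our coefficients it is always an isomorphism (compare \cite[5.17]{Ol}), and we use it to identify $f_!$ with $f_*$.

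Finite universal homeomorphisms do not change sheaves, and will be ignored. With this convention all our constructions commute with twisting by Frobenius.

\section{Formulation of the result}

\subsection{Preliminaries on correspondences}

\begin{Def}
A \emph{correspondence} is a morphism $c=(c_1,c_2):C\to X\times X$ with $c_2$ representable. It is \emph{admissible} if $c_1$ is proper and $c_2$ is quasi-finite. For $\F,\G\in D(X)$ we put
\[
\Hom_c(\F,\G):=\Hom(c_{2!}c_1^*\F,\G)=\Hom(c_1^*\F,c_2^!\G).
\]
Such elements can be composed on either side with morphisms in $D(X)$. Elements of $\Hom_c(\F,\F)$ are called \emph{$c$-morphisms of $\F$}. For $n\ge0$ we put $c^{(n)}:=(\Fr^n\circ c_1,c_2)$. It is admissible if $c$ is.
\end{Def}

\begin{Emp}{\bf Action on cohomology.}
If $c_1$ is proper, a $c$-morphism $u$ of $\F$ defines
\[
\RG(u):\RG(X,\F)\to\RG(C,c_1^*\F)=\RG(X,c_{2!}c_1^*\F)\to\RG(X,\F).
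\]
An endomorphism of a graded space with finite-dimensional components is \emph{convergent} if $\sum|\lambda|<\infty$, where $\lambda$ runs over its eigenvalues in all degrees, with multiplicities. Its trace is then the alternating sum of the traces on the components.
\end{Emp}

\begin{Emp}{\bf Naive local terms.}
Let $c$ be admissible. The stalk of $c_{2!}c_1^*\F$ at $x\in X(k)$ is the sum of the $\F_{c_1(y)}$ over the points $y$ of the finite fiber $c_2^{-1}(x)$. In particular $c_{2!}c_1^*$ is exact for the standard $t$-structure, and $u$ induces maps $u_y:\F_{c_1(y)}\to\F_{c_2(y)}$.

Put $\Fix(c):=C\times_{X\times X}X$. A $k$-point of $\Fix(c)$ is a pair $z=(y,\lambda)$ with $\lambda:c_1(y)\cong c_2(y)$, so $u_y$ becomes an endomorphism $u_z$ of $\F_{c_2(y)}$. The groupoid $\Fix(c)(k)$ is called \emph{finite} if it has finitely many isomorphism classes and finite automorphism groups. In this case we put
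\[
\Loc(u):=\sum_{z\in\Fix(c)(k)/\cong}\frac{\Tr(u_z)}{|\Aut(z)|}.
\]
\end{Emp}

\subsection{Main theorem}

\begin{Thm}\label{T:main}
Let $c:C\to X\times X$ be an admissible correspondence of stacks with affine stabilizers. There exists $n_0$, depending only on $c$, such that the following holds for all $n\ge n_0$.

a) The groupoid $\Fix(c^{(n)})(k)$ is finite.

b) For every Weil complex $\F$ and every $c^{(n)}$-morphism $u$ of $\F$, the endomorphism $\RG(u)$ of $H^*_c(X,\F)$ is convergent.

c) In the situation of b), we have $\Tr(\RG(u))=\Loc(u)$.
\end{Thm}

\begin{Rem}
a) Given a Frobenius structure $\varphi:\Fr^*\F\cong\F$ and a $c$-morphism $u$, the theorem applies to $u\circ\varphi^n$. This is the form considered in \cite{Ol}, where finiteness of the fixed stack is also studied. We do not need $u$ to commute with $\varphi$.

b) The theorem includes Deligne's conjecture for non-separated schemes and algebraic spaces.

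c) Affineness of the stabilizers is used in the weight estimates of \ref{E:weights} and in Section \ref{S:conv}. These estimates fail for the classifying stack of an elliptic curve; see \cite[\S1]{Su2}.
\end{Rem}

\section{Proof of the Main Theorem}

\subsection{The defect}

\begin{Emp}{\bf Push-forward and restriction.}
A morphism $[f]$ from $c:C\to X\times X$ to $d:D\to Y\times Y$ is a pair $f:X\to Y$, $f^\natural:C\to D$ commuting with both projections. We call it finite or proper if $f$ and $f^\natural$ are. If $c_1$ and $d_1$ are proper, so is $C\to X\times_{Y,d_1}D$, and we get a map $d_1^*f_!\to f^\natural_!c_1^*$. Hence a $c$-morphism $u$ of $\F$ gives a $d$-morphism $[f]_!u$ of $f_!\F$, and $\RG([f]_!u)=\RG(u)$. Here $f_!\F$ may be unbounded below.

For $g:X'\to X$ proper and representable, let $c^g$ be the correspondence $X'\times_XC\times_XX'\to X'\times X'$. By base change, push-forward is a bijection
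\begin{equation}\label{Eq:cg}
\Hom_{c^g}(\F',\F')\cong\Hom_c(g_*\F',g_*\F').
\end{equation}
If $g$ is the inclusion of a closed substack $Z$, we write $c_Z$ for $c^g$. We call $Z$ \emph{invariant} if $c_2^{-1}(Z)\subset c_1^{-1}(Z)$ as sets. Then $u$ restricts to a $c_Z$-morphism $u|_Z$ of $\F|_Z$.
\end{Emp}

\begin{Def}
An admissible correspondence $c$ is \emph{convergent} if $\RG(u)$ is convergent for all $c$-morphisms $u$ of Weil complexes. It is \emph{regular} if moreover $\Fix(c)(k)$ is finite. In this case we define the \emph{defect}
\[
\delta(u):=\Tr(\RG(u))-\Loc(u),
\]
and we call $c$ \emph{good} if $\delta(u)=0$ for all such $u$.
\end{Def}

Thus we have to show that $c^{(n)}$ is good for $n\gg0$. For Weil complexes $\F,\G$, the finite-dimensional space $\Hom_c(\F,\G)$ is graded by the weights of Frobenius.

\begin{Lem}\label{L:defect}
Let $c$ be regular. All complexes below are Weil complexes.

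a) The defect is linear, and depends only on the weight zero part of $u$.

b) For $a:\G\to\F$ and $w\in\Hom_c(\F,\G)$ we have $\delta(aw)=\delta(wa)$.

c) The defect is additive for $c$-morphisms of distinguished triangles.

d) If $[f]:b\to c$ is a finite morphism of admissible correspondences, then $b$ is regular and $\delta([f]_!u)=\delta(u)$.

e) Let $i:Z\hookrightarrow X$ be closed, with $c_Z$ good. If $u$ is pushed forward from $c_1^{-1}(Z)$ or from $c_2^{-1}(Z)$, then $\delta(u)=0$.
\end{Lem}

\begin{proof}
a) Frobenius conjugates $\RG(u)$, and permutes the fixed points together with their local terms. So $\delta$ is Frobenius invariant.

b) and c) hold separately on cohomology and at each fixed point.

d) The trace of $([f]_!u)_z$ is the sum of the $\Tr(u_{z'})$ over the finite fiber of $\Fix(b)(k)\to\Fix(c)(k)$ above $z$. The group $\Aut(z)$ acts on this fiber. Its orbits are the isomorphism classes above $z$, and its stabilizers are the groups $\Aut(z')$.

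e) Here $u$ factors through $\F\to i_*i^*\F$ or through $i_*i^!\F\to\F$. By b), $\delta(u)$ is the defect of a $c$-morphism of a complex supported on $Z$. It vanishes by \eqref{Eq:cg} and d).
\end{proof}

\subsection{Weights}

\begin{Emp}\label{E:weights}{\bf Recollections.}
Every Weil complex is mixed, by a theorem of Lafforgue (see \cite[2.8.1]{Su1}). We use the following results of \cite[\S5]{BBD}, extended to our stacks in \cite[Thm.~1.4]{Su1} and \cite[\S3]{Su2}.

(W1) If $\F$ has weights $\le w$, then $H^i_c(X,\F)$ has weights $\le w+i$. The space $\Hom_c(\F,\G)$ is dual to $H^0_c(C,c_1^*\F\otimes c_2^*\mathbb D\G)$. Hence it has weights $\ge w'-w$ if $\G$ has weights $\ge w'$.

(W2) Simple perverse Weil sheaves are pure. Intermediate extensions and proper direct images preserve purity. A pure complex is isomorphic in $D(X)$ to the sum of its shifted simple perverse constituents.

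Let $\cP(X)$ be the class of finite direct sums of shifted simple perverse Weil sheaves which are pure of weight zero. Since Frobenius structures can be twisted by scalars, any finite sum of pure complexes is isomorphic in $D(X)$ to an object of $\cP(X)$.

(W3) A Weil complex $\F$ has a finite tower with distinguished triangles
\[
\F_{<w}\to\F_{\le w}\to\F_w,\qquad \F_{\le w}\to\F\to\F_{>w}\qquad(w\in\mathbb R),
\]
whose terms have the weights indicated by the subscripts. Indeed, $\F$ is an iterated extension of shifted simple perverse Weil sheaves. If a subobject has greater weight than the adjacent quotient, the extension splits by \cite[5.1.15]{BBD} and its stack version, so the two can be interchanged. This is a weight Postnikov tower in the sense of Bondarko \cite{Bo}.
\end{Emp}

\begin{Lem}\label{L:lift}
Let $c$ be any correspondence, and let $\F,\G$ be pure of weight zero. The following maps are surjective in weight zero:

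a) the restriction $\Hom_c(\F,\G)\to\Hom_{c|C^0}(\F,\G)$, for $C^0\subset C$ open;

b) the push-forward $\Hom_{ch}(\F,\G)\to\Hom_c(\F,\G)$, for $h:C'\to C$ finite and surjective.
\end{Lem}

\begin{proof}
The complex $\mathcal B=c_1^*\F\otimes c_2^*\mathbb D\G$ has weights $\le0$. The dual maps are $H^0_c(C^0,\mathcal B)\to H^0_c(C,\mathcal B)$ and $H^0_c(C,\mathcal B)\to H^0_c(C',h^*\mathcal B)$. Their kernels are quotients of $H^{-1}_c$ with coefficients in $\mathcal B|_{C\sm C^0}$ and in the cone of $\mathcal B\to h_*h^*\mathcal B$, respectively. Each stalk of this cone is a sum of copies of the stalk of $\mathcal B$. So both kernels have weights $\le-1$.
\end{proof}

\begin{Lem}\label{L:summand}
Let $g:X'\to X$ be proper, representable and surjective. Every $\F\in\cP(X)$ is a direct summand of $g_*\F'$ for some $\F'\in\cP(X')$.
\end{Lem}

\begin{proof}
We may assume that $\F$ is a shift of the intersection complex of a lisse sheaf $L$ on a smooth irreducible substack $S$. Let $T$ be an irreducible component of $g^{-1}(\ov S)$ dominating $\ov S$, let $\nu$ be its normalization map, and let $\F'$ be the intersection complex of $T$ with coefficients in $g^*L$. Over $S$ the lowest cohomology sheaf of $g_*\F'$ is $L\otimes R^0(g\nu)_*\La$, which generically has $L$ as a summand. Since $g_*\F'$ is pure, (W2) shows that a shift of $\F$ is a summand of it.
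\end{proof}

\begin{Lem}\label{L:reduce}
Let $c$ be admissible and convergent.

a) If $c$ is regular and $\delta(u)=0$ for all $c$-morphisms $u$ of weight zero of objects of $\cP(X)$, then $c$ is good.

b) If $g:X'\to X$ is finite and surjective and $c^g$ is good, then $c$ is good.

c) Let $c$ be regular, and let $Z=X\sm U$ be closed, with $c_Z$ good. Let $\F,\F'$ be pure of weight zero with $\F|_U=\F'|_U$. If $u,u'$ are $c$-morphisms of $\F,\F'$ of weight zero which agree on $c^{-1}(U\times U)$, then $\delta(u)=\delta(u')$.
\end{Lem}

\begin{proof}
a) By Lemma \ref{L:defect} a) and (W2), $\delta$ vanishes on all $c$-morphisms of pure complexes. For general $\F$ we use induction on the length of the tower (W3). Let $w$ be the lowest weight in it. We may take $u$ of weight zero. Its image in $\Hom_c(\F_w,\F_{>w})$ vanishes by (W1), so $u$ extends to the triangle $\F_w\to\F\to\F_{>w}$. Now apply Lemma \ref{L:defect} c).

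b) We have $\Fix(c^g)=\Fix(c)\times_XX'$, so $c$ is regular. The assertion follows from a), Lemma \ref{L:summand}, \eqref{Eq:cg} and Lemma \ref{L:defect} b), d).

c) A $c$-morphism of weight zero of $\F$ or $\F'$ which vanishes on $c^{-1}(U\times U)$ comes from $c_1^{-1}(Z)\cup c_2^{-1}(Z)$. By Lemma \ref{L:lift} b) it comes from the disjoint union of these two substacks, so its defect is zero by Lemma \ref{L:defect} e). By Lemma \ref{L:lift} a), applied to the diagonal, the identity of $\F|_U$ extends to maps $a:\F\to\F'$ and $b:\F'\to\F$ of weight zero. Therefore $\delta(u)=\delta(bu'a)=\delta(u'ab)=\delta(u')$.
\end{proof}

\subsection{Schemes and convergence}

\begin{Emp}\label{E:Va}{\bf Results of Varshavsky.}
In this paragraph schemes are separated, and need only be defined over $k$. To a $c$-morphism $u$ one attaches a class in $H^0(\Fix(c),K_{\Fix(c)})$, where $K$ is the dualizing complex \cite[\S1.2]{Va}. By construction it commutes with \'etale pullback of correspondences. Its integral over a proper connected component $\beta$ is the \emph{local term} $LT_\beta(u)$.

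(V1) This class commutes with push-forward along proper morphisms of correspondences. In particular, $\Tr(\RG(u))=\sum_\beta LT_\beta(u)$ if $X$ and $C$ are proper \cite[Prop.~1.2.5, Cor.~1.2.6]{Va}.

(V2) Let $Z\subset X$ be a closed subscheme, and let $\cI_i$ be the ideal of $c_i^{-1}(Z)$. Say that $c$ is \emph{contracting near $Z$} if, in a neighborhood of $\Fix(c)$, we have $\cI_1\subset\cI_2$ and $\cI_1^m\subset\cI_2^{m+1}$ for some $m$. Then every connected component $\beta$ of $\Fix(c)$ which meets $c_2^{-1}(Z)$ is contained in it as a set, and $LT_\beta(u)=LT_\beta(u|_Z)$ if $\beta$ is proper \cite[Thm.~2.1.3]{Va}.

(V3) Let $c$ be defined over $\fq$. If $Z$ is invariant and defined over $\fq$, then $c^{(n)}$ is contracting near $Z$ for $n\gg0$. If $c_2$ is quasi-finite, then for $n\gg0$ the scheme $\Fix(c^{(n)})$ is finite and $LT_z(u)=\Tr(u_z)$ for all $z$ and all $c^{(n)}$-morphisms $u$ \cite[\S2.2]{Va}.
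\end{Emp}

The next two theorems will be proved in Sections \ref{S:sch} and \ref{S:conv}. We say that $X$ has \emph{constant stabilizer dimension} if $\dim\Aut(x)$ does not depend on $x$. For admissible $c$, the stack $C$ then has the same property, because $\Aut(y)$ has finite index in $\Aut(c_2(y))$.

\begin{Thm}\label{T:sch}
If $c$ is an admissible correspondence of schemes, not necessarily separated, then $c^{(n)}$ is good for $n\gg0$.
\end{Thm}

\begin{Thm}\label{T:conv}
Let $c$ be admissible, and let $X$ have constant stabilizer dimension.

a) The correspondence $c^{(n)}$ is convergent for $n\gg0$.

b) Let $[f]$ be a morphism from $c$ to an admissible correspondence of schemes $d:D\to M\times M$. For $n\gg0$, every $c^{(n)}$-morphism of every $\F\in\cP(X)$ induces a convergent endomorphism of $\bigoplus_{a,b}H^a_c(M,\cH^bf_!\F)$.
\end{Thm}

\subsection{Finite covers mapping to schemes}

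The following proposition is an analog, for stabilizers of positive dimension, of the existence of finite covers by schemes \cite{EHKV}.

\begin{Prop}\label{P:cover}
Let $X$ have constant stabilizer dimension $r$. There exist a finite surjective $X'\to X$, with $X'$ normal and each component dominating a component of $X$, and a morphism $f:X'\to M$ to a scheme, such that:

(i) $f$ is bijective on isomorphism classes of geometric points, and every morphism from $X'$ to a scheme factors uniquely through $f$;

(ii) $M$ is covered by open subsets $V$ admitting a section $V\to f^{-1}(V)$ which is universally open and surjective;

(iii) the stabilizers of $X'$ are connected over a dense open substack.
\end{Prop}

\begin{proof}
We may assume that $X$ is integral. It is generically a gerbe over a field $K$. After a finite extension of $K$ this gerbe is neutral, and the reduced identity component $H$ of its group is smooth. Replacing $X$ by its normalization in $BH$, we may assume that $X$ is normal with generic gerbe $BH$ over $K$. This gives (iii).

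Call a \emph{slice} a dominant morphism $V\to X$ from an integral affine scheme, whose non-empty fibers have dimension $r$. Since $X$ is normal, slices are universally open by Chevalley's criterion \cite[14.4.4]{EGA}. The function field of a slice is finite over $K$.

Slices cover $X$. Indeed, let $W\to X$ be a smooth affine chart of relative dimension $e$, and let $w\in W$ be a closed point with image $x$. The points of $W$ above $x$ form a locally closed subset of dimension $e-r$. Choose $e-r$ functions vanishing at $w$ which cut this subset in dimension zero, and let $V$ be an irreducible component through $w$ of their zero locus. Then $\dim V\ge\dim X+r$, and $V\to X$ has fiber dimension $r$ at $w$. By semicontinuity a neighborhood of $w$ in $V$ is a slice.

Choose finitely many slices $V_i$ covering $X$, and a finite normal extension $K'/K$ containing their function fields. Let $X'$ be the normalization of $X$ in $BH_{K'}$. As $V_i\times_XX'$ is open over $X'$, its irreducible components dominate $X'$. Their normalizations are slices $\sigma:V\to X'$ which cover $X'$ and have function field $K'$.

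Fix such a $\sigma$. A function $\phi\in\cO(V)\subset K'$, regarded as a rational function on $X'$, is regular on the open substack $\sigma(V)$. For otherwise $\phi^{-1}$ would be regular and would vanish at some point of a smooth chart of $\sigma(V)$, and this point lifts to a chart of $V$. We obtain $f_\sigma:\sigma(V)\to V$ with $f_\sigma\sigma=\mathrm{id}$. Hence $\sigma$ is a homeomorphism onto $|\sigma(V)|$, and $\cO(V')=\cO(\sigma(V'))$ inside $K'$ for all open $V'\subset V$. So the ringed space $M:=(|X'|,\cO)$ is a scheme, with the $V$ as affine charts. Properties (i) and (ii) follow.
\end{proof}

\begin{Lem}\label{L:descend}
Let $c$ be admissible, with $X$ of constant stabilizer dimension. Suppose that $f:X\to M$ and $h:C\to D$ satisfy (i) and (ii) above, and that $c_1$ maps the generic points of $C$ to points with connected stabilizer. Then $c$ induces an admissible correspondence $d:D\to M\times M$.
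\end{Lem}

\begin{proof}
By (i), $d$ exists and $d_2$ is quasi-finite. For a section $\sigma:V\to X$ as in (ii), the stack $V\times_XC$ is proper over $V$ and surjects onto $d_1^{-1}(V)$. So $d_1$ is universally closed.

It remains to show that $d_1$ is separated. Let $R$ be a discrete valuation ring, and let $a,a'\in D(R)$ satisfy $d_1a=d_1a'$ and have the same generic point, lying over a generic point of $D$. It suffices to prove that $a=a'$, and we may replace $R$ by an extension. Lift $a,a'$ to $y,y'\in C(R)$ using (ii). Since $\sigma$ is universally open and surjective, $c_1y$ lifts to $V$ after extending $R$. The lift must be $d_1a$. The same holds for $c_1y'$, so there is an isomorphism $\beta:c_1y\cong c_1y'$.

Over a geometric generic point of $\Spec R$ we have $y\cong y'$ by (i). There the map $\Aut(y)\to\Aut(c_1y)$ is surjective: its kernel is finite, the dimensions agree, and the target is connected. Hence the generic isomorphism $y\cong y'$ can be chosen above $\beta$. As $c_1$ is separated, it extends over $R$, and $a=a'$.
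\end{proof}

\subsection{Classifying stacks}

\begin{Emp}{\bf The isogeny at a fixed point.}
Let $c$ be admissible, with $X$ of constant stabilizer dimension. For $z=(y,\lambda)\in\Fix(c)(k)$, the map $c_2$ identifies the reduced identity components of $\Aut(y)$ and $\Aut(c_2(y))$. Call this group $G_z$. Then $c_1$ and $\lambda$ define an isogeny $\psi_z:G_z\to G_z$. We say that $z$ is \emph{of Lang type} if the number of fixed points of $\psi_z$ is finite and equals $\Tr(\psi_z^*,H^*_c(G_z,\La))$.
\end{Emp}

\begin{Lem}\label{L:lang}
For $n\gg0$ all fixed points of $c^{(n)}$ are of Lang type.
\end{Lem}

\begin{proof}
Choose surjections $V\to X$ and $W\to V\times_XC\times_XV$ from affine schemes. Let $G/V$ and $H/W$ be the stabilizer groups coming from $X$ and $C$, and let $a_i:H\to G$ be induced by $c_i$. After stratifying $V$ and $W$, we may assume that $G,H$ are affine and that $a_1:H\to G\times_VW$ is finite. Choose compactifications $\ov G/V$ and $\ov H/W$, with $H$ dense in $\ov H$, to which the $a_i$ extend. Put $Z=\ov G\sm G$. Then $a_1^{-1}(Z)=\ov H\sm H$ as sets, and this contains $a_2^{-1}(Z)$. So the ideals $\cI_i$ of $a_i^{-1}(Z)$ satisfy $\cI_1^e\subset\cI_2$ for some $e\geq1$.

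Let $q^n\ge2e$, and let $z=(y,\lambda)$ be a fixed point of $c^{(n)}$. Choose $v_1\in V(k)$ above $c_1(y)$. Then $v_2=\Fr^n(v_1)$ lies above $c_2(y)$ via $\lambda$. Choose $w\in W(k)$ above $(v_1,y,v_2)$, and consider
\[
b=(\Fr^n\circ a_1,a_2):\ov H_w\to\ov G_{v_2}\times\ov G_{v_2}.
\]
It is contracting near $Z_{v_2}$, since $\cI_1^{q^n}\subset\cI_2^2$. It is contracting near each point of $G_{v_2}$, since $b_2$ is a closed embedding on $H_w$ and $b_1$ factors through Frobenius. The identity component of $H_w$ defines a $b$-morphism of the extension by zero of $\La_{G_z}$, which induces $\psi_z^*$ on cohomology. By (V2) the fixed points of $\psi_z$ are isolated and have local term $1$, and all other local terms vanish. Now apply (V1).
\end{proof}

\begin{Lem}\label{L:BG}
Let $c$ be admissible and convergent, with $|X|$ finite and discrete and $X$ of constant stabilizer dimension. If all fixed points of $c$ are of Lang type, then $c$ is good.
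\end{Lem}

\begin{proof}
Finite covers do not change the isogenies $\psi_z$. So by Proposition \ref{P:cover} and Lemma \ref{L:reduce} b) we may assume that the stabilizers are connected. Over $k$, both $X$ and $C$ are then disjoint unions of classifying stacks of smooth connected groups, and $c_2$ is an isomorphism on each component.

A component of $C$ which $c_1$ and $c_2$ send to different components of $X$ contributes to neither side. Any other component has the form $(B\psi,\mathrm{id}):BG\to BG\times BG$ with $\psi=\psi_z$. By the Lang--Steinberg theorem \cite[10.1]{St}, its groupoid of fixed points is $BG^\psi$. So $c$ is regular. By truncation we may assume that $\F$ is a sheaf, and then it is constant on each component. By linearity it suffices to treat the tautological morphism $u$ of $\La$ on one such component. Then $\Loc(u)=1/|G^\psi|$.

We finish by an argument of Behrend \cite{Be}. Push the identity correspondence of a point forward along $p:\Spec k\to BG$. The cohomology sheaves of $p_!\La$ are constant with stalks $H^i_c(G,\La)$, and the resulting morphism acts on them by $\psi^*$. Hence
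\[
1=\Tr(\psi^*,H^*_c(G,\La))\cdot\Tr(\RG(u))=|G^\psi|\cdot\Tr(\RG(u)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Below, $n$ is taken large enough for finitely many auxiliary correspondences, which depend only on $c$.

\begin{Emp}{\bf Reduction to constant stabilizer dimension.}
Let $i:Z\hookrightarrow X$ be the closed locus where $\dim\Aut(x)$ is maximal, and $j:U\hookrightarrow X$ its complement. For $y\in C(k)$ we have
\[
\dim\Aut(c_1y)\ge\dim\Aut(y)=\dim\Aut(c_2y).
\]
So $Z$ is invariant, and $c^U:c_1^{-1}(U)\to U\times U$ is an admissible correspondence. Every $c^{(n)}$-morphism of $\F$ extends to the triangle $j_!j^*\F\to\F\to i_*i^*\F$. On the outer terms it is pushed forward from $(c^U)^{(n)}$ and $c_Z^{(n)}$. The fixed points of $c^{(n)}$ are the disjoint union of those of these two correspondences. Thus $c^{(n)}$ is good if both of them are.

Repeating this, we may assume that $X$ has constant stabilizer dimension $r$. Then $c^{(n)}$ is convergent by Theorem \ref{T:conv} a). We fix $r$ and use induction on $\dim X$.
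\end{Emp}

\begin{Emp}{\bf Reduction to a correspondence over a scheme.}
By Lemma \ref{L:reduce} b) we may assume that there is a morphism $f:X\to M$ as in Proposition \ref{P:cover}. Let $U\subset X$ be dense and open with connected stabilizers, and now put $Z=X\sm U$. By induction $c_Z^{(n)}$ is good. Apply Proposition \ref{P:cover} to the closure of $c_1^{-1}(U)$. We get a finite morphism $C'\to C$ and an admissible correspondence $b:C'\to X\times X$.

Suppose that $b^{(n)}$ is good. Every fixed point of $c^{(n)}$ either lies over $Z$ or lifts to $C'$, so $c^{(n)}$ is regular. The morphism $C'\sqcup c_1^{-1}(Z)\to C$ is finite and surjective. Hence Lemma \ref{L:lift} b), Lemma \ref{L:defect} d), e) and Lemma \ref{L:reduce} a) show that $c^{(n)}$ is good.

So we may replace $c$ by $b$. By Lemma \ref{L:descend}, there is then a morphism $(f,h)$ from $c$ to an admissible correspondence of schemes $d:D\to M\times M$, with $f$ and $h$ bijective on points.
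\end{Emp}

\begin{Emp}{\bf End of the proof.}
By Theorem \ref{T:sch}, $d^{(n)}$ is good. Put $\Phi=\Fix(d^{(n)})_{red}$, $C_0=h^{-1}(\Phi)$ and $X_0=f^{-1}(d_2(\Phi))$. Let $c_0:C_0\to X_0\times X_0$ be the restriction of $c^{(n)}$. It has the same groupoid of fixed points as $c^{(n)}$. It is convergent, since it embeds into $c^{(n)}$ as a closed subcorrespondence. By Lemmas \ref{L:lang} and \ref{L:BG} it is good. In particular $c^{(n)}$ is regular.

Let $u$ be a $c^{(n)}$-morphism of $\F\in\cP(X)$. As $C_0$ is open and closed in $c_2^{-1}(X_0)$, the morphism $u$ restricts to a $c_0$-morphism $u_0$, and $\Loc(u_0)=\Loc(u)$. Let $v^b$ be the $d^{(n)}$-morphism of $\cH^bf_!\F$ induced by $u$. The operator $\RG(u)$ acts on the spectral sequence
\[
E_2^{a,b}=H^a_c(M,\cH^bf_!\F)\Longrightarrow H^{a+b}_c(X,\F),
\]
and is convergent on $E_2$ by Theorem \ref{T:conv} b). Therefore
\[
\Tr(\RG(u))=\sum_b(-1)^b\Tr(\RG(v^b))=\sum_b(-1)^b\sum_{e\in\Phi(k)}\Tr(v^b_e).
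\]
By base change, the inner sum is the trace of $u_0$ on $H^b_c(X_0,\F)$. Hence $\Tr(\RG(u))=\Tr(\RG(u_0))=\Loc(u)$, and Lemma \ref{L:reduce} a) finishes the proof.\qed
\end{Emp}

\section{Non-separated schemes}\label{S:sch}

Here we prove Theorem \ref{T:sch}. We may assume that $X$ and $C$ are reduced.

\subsection{A proper model}

\begin{Lem}\label{L:model}
There exist a dense open $U\subset X$, correspondences of schemes $c':C'\to X'\times X'$ and $d:D\to Y\times Y$, and morphisms $[g]:c'\to c$ and $[f]:c'\to d$, such that:

(i) $Y$ and $D$ are proper, and $[g]$ is proper;

(ii) $f$ is \'etale, and $C'=X'\times_{Y,d_1}D$;

(iii) $U$ is also a dense open subset of $Y$, we have $g^{-1}(U)=f^{-1}(U)=U$, and $c,c',d$ coincide over $U\times U$.
\end{Lem}

\begin{proof}
Let $X_a$ be an irreducible component of $X$. Cover it by non-empty affine open subsets $V_i$, with compactifications $\ov V_i$. Let $U_a$ be the intersection of the $V_i$, minus the other components. Let $Y_a$ be the closure of $U_a$ in $\prod_i\ov V_i$, and let $Y_i\subset Y_a$ be the preimage of $V_i$. Since $\ov V_i$ and $\ov V_j$ are separated, the preimages of $V_i\cap V_j$ in $Y_i$ and in $Y_j$ coincide, as do their maps to $V_i\cap V_j$. Gluing the $Y_i$ along these preimages, we get a scheme $X'_a$ which is proper over $X_a$ and \'etale over $Y_a$. Define $U,Y,X'$ as the disjoint unions over $a$.

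Put $\wt C=X'\times_XC\times_XX'$. For a chart $Y_i\subset X'_a$, its part $\wt C_i$ above $Y_i$ under the first projection is proper over $Y_i$. Extend $\wt C_i$ to a scheme $\ov C_i$, proper over $Y_a$, whose restriction to $Y_i$ is $\wt C_i$. Let $D_a$ be the closure of $c^{-1}(U_a\times U)$ in $(\prod_i\ov C_i)\times Y$, where the map to $Y$ is $c_2$. Put $D=\bigsqcup_aD_a$. Let $d_1$ be the common map to $Y_a$ of the factors $\ov C_i$, and let $d_2$ be the last projection.

The maps $d_1^{-1}(Y_i)\to\wt C_i$ agree on a dense open subset, and $\wt C$ is separated over $X'$. So they glue to a morphism $C':=X'\times_{Y,d_1}D\to\wt C$, which defines $c'$ and $[g]$. By density, $fc'_2$ is induced by $d_2$. The morphism $C'\to C$ is proper, because $C'$ is proper over $X$ and $c_1$ is separated. The preimage of $c^{-1}(U\times U)$ is proper over it and contains it as a dense open subset, so the two are equal.
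\end{proof}

\subsection{Configurations}

\begin{Emp}{\bf Construction.}
For $m\ge1$ let $X'_m$ be the $m$-th fiber power of $X'$ over $Y$, and $C'_m=X'_m\times_{Y,d_1}D$ that of $C'$ over $D$. For $\sigma\in S_m$ we have correspondences
\[
c'_{m,\sigma}=((c'_1)^m,\sigma(c'_2)^m):C'_m\to X'_m\times X'_m,
\]
\[
c_{m,\sigma}=(c_1^m,\sigma c_2^m):C^m\to X^m\times X^m.
\]
The second one is admissible. The first one is \'etale over $d$. It is also proper over $c_{m,\sigma}$, because $Y$ and $D$ are separated.

Let $T_m\subset X'_m$ be the set of tuples with pairwise distinct entries. It is closed, since $f$ is \'etale, and it is empty for large $m$. It is invariant: if the images under $c'_2$ of $m$ points of $C'$ above one point of $D$ are distinct, then so are the points, and by (ii) so are their images under $c'_1$. Let $t_{m,\sigma}$ be the restriction of $c'_{m,\sigma}$ to $T_m$, and let $W_m\subset X^m$ be the closed image of $T_m$. For $m\ge2$ the set $T_m$ lies over $Y\sm U$, so
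\begin{equation}\label{Eq:dim}
\dim W_m<\dim X.
\end{equation}
Finally put $O=f(X')$. By (ii), the closed subset $Y\sm O$ is invariant for $d$.
\end{Emp}

\begin{Emp}\label{E:n}{\bf Choice of $n$.}
We prove Theorem \ref{T:sch} by induction on $\dim X$. Cover each $X^m$ with $T_m\ne\emptyset$ by finitely many affine open subsets $V$. Over $V\times V$ all the correspondences $c_{m,\sigma}$, $c'_{m,\sigma}$, $t_{m,\sigma}$ consist of separated schemes. By the induction hypothesis, \eqref{Eq:dim} and (V3), the following holds after twisting by $\Fr^n$ with $n\gg0$.

a) The correspondence $c_{X\sm U}$ is good, and so is $(c_{m,\sigma})_{W_m}$ for $m\ge2$.

b) Each $\Fix(c_{m,\sigma})$ is finite, and local terms at its points are naive.

c) Over each $V\times V$, the correspondence $c'_{m,\sigma}$ is contracting near $T_m$.

d) The correspondence $d$ is contracting near $Y\sm O$.

We fix such an $n$. From now on all correspondences are twisted, and we drop $(n)$ from the notation. Property (ii) is unaffected, as $f$ is \'etale.
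\end{Emp}

\begin{Emp}{\bf The Koszul resolution.}
Let $v$ be a $d$-morphism of a Weil complex $\G$ on $Y$. Pulling it back to $c'_{m,\sigma}$ and restricting to $T_m$, we get a $t_{m,\sigma}$-morphism $w_{m,\sigma}$. Let $u_{m,\sigma}$ be its push-forward to $c_{m,\sigma}$.

Put $\cL=f_!\La$. Its stalks have the fibers of $f$ as bases. By (ii), $c'_2$ defines a map $\theta:d_1^*\cL\to d_2^*\cL$ commuting with the augmentation $\cL\to\La$. Contraction with the augmentation gives a finite exact sequence
\begin{equation}\label{Eq:koszul}
\cdots\to{\textstyle\bigwedge^3}\cL\to{\textstyle\bigwedge^2}\cL\to\cL\to\La_O\to0,
\end{equation}
compatible with $\theta$. Here $\La_O$ is extended by zero.

The direct image with compact support of $\La_{T_m}$ is the quotient $\cL_m$ of $\cL^{\otimes m}$ with basis the tuples of distinct elements. Its sign-isotypic part is $\bigwedge^m\cL$. By the projection formula, the push-forward of $w_{m,\sigma}$ to $d$ is the morphism $v\otimes\sigma\theta^{\otimes m}$ of $\G\otimes\cL_m$. Write
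\[
\textstyle\sum'\;:=\;\displaystyle\sum_{m\ge1}\ \sum_{\sigma\in S_m}\frac{(-1)^{m-1}\sgn(\sigma)}{m!}.
\]
By \eqref{Eq:koszul}, the sum $\sum'\Tr(\RG(u_{m,\sigma}))$ is the trace of the induced morphism on the cohomology of $\G\otimes\La_O$. By (V1), (V2) and \ref{E:n} d), we get
\begin{equation}\label{Eq:global}
{\textstyle\sum'}\Tr(\RG(u_{m,\sigma}))=\sum_{\beta\subset d_2^{-1}(O)}LT_\beta(v),
\end{equation}
where $\beta$ runs over connected components of $\Fix(d)$.
\end{Emp}

\begin{Lem}\label{L:local}
We have $\displaystyle{\textstyle\sum'}\Loc(u_{m,\sigma})=\sum_{\beta\subset d_2^{-1}(O)}LT_\beta(v)$.
\end{Lem}

\begin{proof}
Fix $m$ and $\sigma$. Each point $z$ of the finite scheme $\Fix(c_{m,\sigma})$ lies over one of the affine subsets $V$, and there \ref{E:Va} applies. The part of $\Fix(t_{m,\sigma})$ above $z$ is proper. By \ref{E:n} b) and (V1), the naive local term of $u_{m,\sigma}$ at $z$ is the sum of the $LT_{\wt\beta}(w_{m,\sigma})$ over the connected components $\wt\beta$ of this part.

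By \ref{E:n} c) and (V2), each $\wt\beta$ is the underlying set of a connected component of $\Fix(c'_{m,\sigma})$, and $LT_{\wt\beta}(w_{m,\sigma})$ is the local term there of the pullback of $v$. The morphism $\Fix(c'_{m,\sigma})\to\Fix(d)$ is \'etale, and this component is proper. So it is a finite \'etale cover of a component $\beta$ of $\Fix(d)$, and its local term is the degree of the cover times $LT_\beta(v)$. Summing over $z$ and $\wt\beta$ gives
\[
\Loc(u_{m,\sigma})=\sum_\beta\nu_{m,\sigma}(\beta)\,LT_\beta(v),
\]
where $\nu_{m,\sigma}(\beta)$ is the number of points of $\Fix(t_{m,\sigma})$ above any point $e\in\beta(k)$.

This number is the trace of $\sigma\theta_e^{\otimes m}$ on the stalk of $\cL_m$. By \eqref{Eq:koszul},
\[
{\textstyle\sum'}\nu_{m,\sigma}(\beta)=\sum_{m\ge1}(-1)^{m-1}\Tr({\textstyle\bigwedge^m}\theta_e)
\]
equals $1$ if $d_2(e)\in O$, and $0$ otherwise.
\end{proof}

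\subsection{Proof of Theorem \ref{T:sch}}

By \ref{E:n} b), $c=c_{1,\mathrm{id}}$ is regular. Subtracting Lemma \ref{L:local} from \eqref{Eq:global}, we get $\sum'\delta(u_{m,\sigma})=0$. For $m\ge2$ the morphism $u_{m,\sigma}$ acts on a Weil complex supported on $W_m$, so its defect vanishes by \ref{E:n} a). We conclude that
\begin{equation}\label{Eq:one}
\delta(u_{1,\mathrm{id}})=0
\end{equation}
for every $\G$ and $v$. Here $u_{1,\mathrm{id}}$ is a $c$-morphism of $g_*f^*\G$.

Now let $u$ be a $c$-morphism of weight zero of $\F\in\cP(X)$. Let $\G\in\cP(Y)$ be the intermediate extension of $\F|_U$, taken summand by summand. By Lemma \ref{L:lift} a), the restriction of $u$ to $c^{-1}(U\times U)$ extends to a $d$-morphism $v$ of $\G$ of weight zero. The complex $g_*f^*\G$ is pure of weight zero and coincides with $\F$ on $U$. The morphism $u_{1,\mathrm{id}}$ has weight zero and coincides with $u$ over $U\times U$. Lemma \ref{L:reduce} c) and \eqref{Eq:one} give $\delta(u)=0$. By Lemma \ref{L:reduce} a), $c$ is good.\qed

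\section{Convergence}\label{S:conv}

Here we prove Theorem \ref{T:conv}.

\subsection{Chern classes}

\begin{Def}
A vector bundle $\cV$ on a stack is \emph{large} if, for every geometric point $x$, no non-trivial torus in $\Aut(x)$ acts trivially on $\cV_x$.
\end{Def}

\begin{Lem}\label{L:large}
If $X$ has constant stabilizer dimension $r$, there is a proper representable surjection $X'\to X$ such that $X'$ has a large vector bundle.
\end{Lem}

\begin{proof}
We may assume that $X$ is integral. By \cite[Prop.~3.5.9]{Kr}, some dense open $U\subset X$ carries a vector bundle on which the stabilizers act faithfully. Extend it to a coherent sheaf on $X$. Let $X'$ be the closure of $U$ in the Grassmannian of quotients of this sheaf, and let $\cV$ be the tautological quotient. The stabilizers of $X'$ have dimension $\le r$ by representability, and $\ge r$ by semicontinuity.

Given a point $x$ of $X'$, choose a map to $X'$ from the spectrum of a discrete valuation ring, sending the closed point $s$ to $x$ and the generic point into $U$. Let $G$ be the schematic closure of the generic fiber in the stabilizer group of this map. It is flat and separated with affine generic fiber, hence is an affine scheme \cite[2.3.1 and 4.B]{An}. Since $\dim G_s=r$, every torus $T$ in the stabilizer at $s$ lies in $G_s$.

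Suppose that $T$ acts trivially on $\cV_s$. We argue as for the unipotence theorem of \cite{WW}. Every representation of the generic fiber of $G$ is a subquotient of a tensor construction on $\cV$. The composition factors of the reduction of a $G$-stable lattice do not depend on the lattice. So $T$ acts trivially on all such reductions. As $\cO(G)$ is a union of such lattices, $T$ acts trivially on $\cO(G_s)$, and $T=1$.
\end{proof}

\begin{Emp}{\bf Notation.}
Let $\cV$ be a vector bundle of rank $N$ on $X$. Put $R=H^*(BGL_N,\La)=\La[\gamma_1,\dots,\gamma_N]$, with $\deg\gamma_i=2i$. For a morphism $\pi:X\to M$ to a scheme and $\F\in D(X)$, put
\[
\E(\pi,\F):=\bigoplus_{a,b}H^a_c(M,\cH^b\pi_!\F)^\vee,
\]
graded by $-b$. The Chern classes of $\cV$ make it a graded $R$-module.
\end{Emp}

\begin{Lem}\label{L:fg}
If $\cV$ is large, then the $R$-module $\E(\pi,\F)$ is finitely generated.
\end{Lem}

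\begin{proof}
Consider $(\pi,\cV):X\to M\times BGL_N$. The stabilizers in its fibers contain no tori, so their reduced identity components are unipotent. Hence $(\pi,\cV)_!\F$ is bounded. Its cohomology sheaves are pullbacks of sheaves $\G_i$ on $M$, because $GL_N$ is connected. So $\bigoplus_b\cH^b\pi_!\F$ is obtained from the $\G_i\otimes H^*_c(BGL_N,\La)$ by finitely many $R$-linear long exact sequences. The dual of $H^*_c(BGL_N,\La)$ is free of rank one over $R$.

Since $R$ is Noetherian, we may stratify $M$, and assume that it is connected over $k$ and that the $\G_i$ are lisse. Consider the graded $R$-modules in lisse sheaves which have a finite filtration with quotients $L\otimes P$, where $L$ is simple and $P$ is a finitely generated graded $R$-module. This class is closed under extensions. It is closed under subquotients by Schur's lemma. So it contains $\bigoplus_b(\cH^b\pi_!\F)^\vee$. A quotient $L\otimes P$ contributes the finitely generated module $H^*_c(M,L^\vee)^\vee\otimes P$, and the lemma follows.
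\end{proof}

\subsection{Proof of Theorem \ref{T:conv}}

\begin{Emp}{\bf Proof of b).}
Let $g:X'\to X$ and $\cV$ be as in Lemma \ref{L:large}. Write $c'=c^g:C'\to X'\times X'$, and let $\pi:X'\to M$ and $\varpi:C'\to D$ be the induced maps. By Lemma \ref{L:summand}, $\F$ is a summand of some $g_*\F'$, and we extend $u$ by zero. By \eqref{Eq:cg}, it suffices to bound the eigenvalues of a $c'^{(n)}$-morphism of $\F'$ on $\E=\E(\pi,\F')$.

Let $\rho_i:R\to H^*(C',\La)$ be given by the Chern classes of $c_i'^*\cV$, and let $A$ be the algebra generated by both images. The bundle $c_1'^*\cV$ is large, as $c'_1$ has finite kernels on stabilizers. Lemma \ref{L:fg} for the dualizing complex of $C'$ shows that $H^*(C',\La)$ is finite over $R$ via $\rho_1$. Hence so is $A$. Choose homogeneous generators $a_1=1,a_2,\dots,a_s$ of this $R$-module.

Let $\|p\|$ be the sum of the absolute values of the coefficients of $p\in R$. Expanding the finitely many products $\rho_2(\gamma_i)a_j$ and using induction, we find $B\ge1$ such that every monomial $\mu\in R$ of degree $m$ satisfies
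\begin{equation}\label{Eq:B}
\rho_2(\mu)=\sum_j\rho_1(p_j)a_j,\qquad\deg p_j=m-\deg a_j,\qquad\sum_j\|p_j\|\le B^m.
\end{equation}
The number $B$ does not depend on $n$, $\F'$ or $u$.

Since $d_{2!}$ is exact, the dual of our operator factors as
\[
\E\overset{\alpha}{\longrightarrow}\E(\varpi,c_1'^{(n)*}\F')\overset{\beta}{\longrightarrow}\E,
\]
where $\alpha$ is induced by $u$, and $\beta$ by pullback along $c_1'^{(n)}$. The middle term is an $A$-module. Frobenius multiplies $\gamma_i$ by $q^i$, so for homogeneous $p\in R$ we have
\[
\alpha(px)=\rho_2(p)\alpha(x),\qquad\beta(\rho_1(p)y)=q^{-n\deg(p)/2}\,p\,\beta(y).
\]
By Lemma \ref{L:fg}, $\E$ has finitely many homogeneous generators $e_i$. Give $\E$ the quotient norm coming from $\|\cdot\|$ on the free module with basis $e_i$. By \eqref{Eq:B},
\[
\beta\alpha(\mu e_i)=\sum_jq^{-n(m-\deg a_j)/2}\,p_j\,\beta(a_j\alpha(e_i)).
\]
So the norm of $\beta\alpha$ on the degree $m$ part of $\E$ is $O((Bq^{-n/2})^m)$. The dimension of this part grows polynomially in $m$. Hence the operator is convergent whenever $q^n>B^2$.
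\end{Emp}

\begin{Emp}{\bf Proof of a).}
Part b) for $M=D=\Spec\fq$ gives convergence, for $n\gg0$, whenever $\F$ is a sum of pure complexes. Fix such an $n$ and write $c$ for $c^{(n)}$. Let $u$ be a $c$-morphism of an arbitrary Weil complex $\F$, with tower (W3). It suffices to find a $c$-morphism $u'$ of $\bigoplus_w\F_w$ whose eigenvalues in each degree include those of $u$, with multiplicities.

Write $u=\sum_\alpha u_\alpha$ with $u_\alpha$ of weight $\alpha$. By (W1), the spaces
\[
\Hom_c(\F_{\le w},\F_{>w+\alpha})\quad\text{and}\quad\Hom_c(\F_{<w},\F_{w+\alpha})
\]
have weights $>\alpha$. Hence $u_\alpha$ lifts to an element of weight $\alpha$ of $\Hom_c(\F_{\le w},\F_{\le w+\alpha})$, and this lift descends to some $u'_{\alpha,w}\in\Hom_c(\F_w,\F_{w+\alpha})$. Put $u'=\sum_{\alpha,w}u'_{\alpha,w}$.

Fix $j$, put $H=H^j_c(X,\F)$, and let $W_w\subset H$ be the image of $H^j_c(X,\F_{\le w})$. Then $u_\alpha(W_w)\subset W_{w+\alpha}$. The image of $H^j_c(X,\F_{\le w})$ in $H^j_c(X,\F_w)$ surjects onto $\mathrm{gr}^W_wH$. The sum of these images is stable under $u'$, and $u'$ induces on $\mathrm{gr}^WH$ the operator $\sum_\alpha\mathrm{gr}(u_\alpha)$.

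This operator has the same eigenvalues as $u$. Indeed, let $H=\bigoplus_\tau H_\tau$ be the decomposition by the weights of Frobenius. It is compatible with $W$, and $u_\alpha(H_\tau)\subset H_{\tau+\alpha}$. So the subspaces
\[
\mathrm{Fil}_s=\bigoplus_\tau\,(W_{\tau+s}\cap H_\tau)
\]
form a finite filtration stable under $u$. Its associated graded space is $\mathrm{gr}^WH$, on which $u$ acts by $\sum_\alpha\mathrm{gr}(u_\alpha)$.\qed
\end{Emp}

Theorems \ref{T:sch} and \ref{T:conv} are now established, and with them Theorem \ref{T:main}.

\begin{thebibliography}{EHKV}

\bibitem[An]{An}
S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France \textbf{33} (1973), 5--79.

\bibitem[Be]{Be}
K. Behrend, \emph{Derived $\ell$-adic categories for algebraic stacks}, Mem. Amer. Math. Soc. \textbf{163} (2003), no. 774.

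\bibitem[BBD]{BBD}
A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bo]{Bo}
M. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem[EHKV]{EHKV}
D. Edidin, B. Hassett, A. Kresch and A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001), 761--777.

\bibitem[EGA]{EGA}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV$_3$}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Fu]{Fu}
K. Fujiwara, \emph{Rigid geometry, Lefschetz--Verdier trace formula and Deligne's conjecture}, Invent. Math. \textbf{127} (1997), 489--533.

\bibitem[GV]{GV}
D. Gaitsgory and Y. Varshavsky, \emph{Local terms for the categorical trace}, arXiv:2012.14257.

\bibitem[Kr]{Kr}
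A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem[LO]{LO}
Y. Laszlo and M. Olsson, \emph{The six operations for sheaves on Artin stacks II: adic coefficients}, Publ. Math. IH\'ES \textbf{107} (2008), 169--210.

\bibitem[LMB]{LMB}
G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Ol]{Ol}
M. Olsson, \emph{Fujiwara's theorem for equivariant correspondences}, J. Algebraic Geom. \textbf{24} (2015), 401--497.

\bibitem[Pi]{Pi}
R. Pink, \emph{On the calculation of local terms in the Lefschetz--Verdier trace formula and its application to a conjecture of Deligne}, Ann. of Math. \textbf{135} (1992), 483--525.

\bibitem[St]{St}
R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Su1]{Su1}
S. Sun, \emph{$L$-series of Artin stacks over finite fields}, Algebra Number Theory \textbf{6} (2012), 47--122.

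\bibitem[Su2]{Su2}
S. Sun, \emph{Decomposition theorem for perverse sheaves on Artin stacks over finite fields}, Duke Math. J. \textbf{161} (2012), 2297--2310.

\bibitem[Va]{Va}
Y. Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. \textbf{17} (2007), 271--319.

\bibitem[WW]{WW}
W. Waterhouse and B. Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra \textbf{66} (1980), 550--568.

\bibitem[Zh]{Zh}
W. Zheng, \emph{Six operations and Lefschetz--Verdier formula for Deligne--Mumford stacks}, Sci. China Math. \textbf{58} (2015), 565--632.

\end{thebibliography}
\end{document}
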